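\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\ }
\def\@biblabel#1{#1.}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title{On perfect colorings of $n$-cubes with prescribed eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-coloring of the hypercube $Q_n$ is perfect with quotient matrix $S$ if, for all colors $i$ and $j$, the vertices of color $i$ have $S_{i,j}$ neighbors of color $j$ each. For two colors, Fon-Der-Flaass proved that the off-diagonal entries of $S$ can be realized in some hypercube if and only if the densities they determine are dyadic rationals. We find the corresponding criterion for an arbitrary number of colors. A symmetrizable system of projections consists of the spectral idempotents of a quotient matrix if and only if all its entries are dyadic. The non-main eigenvalues can then be prescribed freely, provided that they and $n$ are divisible by a certain power of $2$ and they are small compared with $n$. In particular, a primitive symmetrizable integer matrix with constant row sums has dyadic spectral idempotents if and only if all its large powers are proportional to quotient matrices of perfect colorings of hypercubes. For Hamming graphs over large alphabets of order $2^e$, we obtain the same criterion with no divisibility condition on the length or on the degrees of the eigenvalues.
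\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a graph is a map from its vertex set onto $\{1,\ldots,k\}$; we always assume $k\ge2$. A coloring is \emph{perfect}, with \emph{quotient matrix} $S$, if for all $i$ and $j$ the vertices of color $i$ have $S_{i,j}$ neighbors of color $j$ each. Perfect colorings are also known as equitable partitions. The \emph{Hamming graph} $H(n,q)$ has as vertices the words of length $n$ over $q$ symbols, adjacency meaning a difference in one position. The \emph{hypercube} $Q_n$ is $H(n,2)$. The eigenvalues of $H(n,q)$ are $n(q-1)-qd$, where the integer $d$, $0\le d\le n$, is called the \emph{degree} of the eigenvalue.

The quotient matrix of a perfect coloring of $H(n,q)$ is diagonalizable, so
\begin{equation}\label{eq:spec}
S=\theta_0E_0+\theta_1E_1+\dots+\theta_mE_m,
\end{equation}
where $\theta_0=n(q-1),\theta_1,\ldots,\theta_m$ are its distinct eigenvalues and the \emph{spectral idempotents} $E_j$ are the projections onto its eigenspaces. Here $E_0$ is the matrix $J_\rho$ all of whose rows are equal to the vector $\rho$ of the densities of the colors. A number is \emph{dyadic} if it belongs to $\D=\Z[1/2]$, and a vector or a matrix is dyadic if its entries are.

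The basic problem of the subject is to decide which matrices are quotient matrices; see \cite{KroPot,Potapov} for surveys. For hypercubes, the situation depends on the number of colors.
\begin{itemize}
\item For two colors, Fon-Der-Flaass \cite{FDF:PerfCol} proved that positive integers $b$, $c$ are the off-diagonal entries of a quotient matrix in some $Q_n$ if and only if $(b+c)/\gcd(b,c)$ is a power of~$2$. In other words, $\rho=(c,b)/(b+c)$ must be dyadic. Bounds on the smallest such $n$ are given in \cite{FDF:PerfCol,FDF:CorrImm,KroVor}, and larger alphabets are treated in~\cite{BKMTV}.
\item For more colors, there are necessary conditions coming from weight and interweight distributions \cite{Kro:struct,Vas:inter}, and many special constructions \cite{BRZ,KroPot}. There are also classifications for small parameters. Frettl\"oh \cite{Frettloeh} considered $Q_4$ and $Q_5$ with few colors. Krotov and Valyuzhenich \cite{KroVal} classified the perfect colorings whose eigenvalues have degree at most $3$, and those whose non-main eigenvalues have degree at least $n-3$. In the first family, all colorings with more than two colors come from two distance colorings and four constructions.
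\end{itemize}
With two colors, the densities determine the eigenspaces of $S$. With three or more colors they do not, and the eigenspaces become parameters in their own right. The condition of Fon-Der-Flaass has a natural extension: every $E_j$ must be dyadic (Lemma~\ref{l:nec}). To our knowledge, it was not known, even for three colors, whether the eigenspaces obey any further restrictions.

In this work, we prove that they do not. For every symmetrizable dyadic system $(E_0,\ldots,E_m)$ there is a power of two $K$ such that
$$
nE_0+\theta_1E_1+\dots+\theta_mE_m
$$
is the quotient matrix of a perfect coloring of $Q_n$ whenever $n$ and all $\theta_j$ are multiples of $K$ and $|\theta_j|\le n/K$ (Theorem~\ref{th:main}). This solves the existence problem, for any number of colors, up to the transformations $S\mapsto aS+tJ_\rho$ (Corollary~\ref{c:shift}). The term $tJ_\rho$ cannot be omitted (Remark~\ref{r:need}). If $K$ divides $q$, then in $H(n,q)$ the degrees of the non-main eigenvalues can be any positive integers up to $n$ whose ratios are close enough to $1$ (Theorem~\ref{th:q}).

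The proof builds a coloring each of whose Fourier coefficients lies in a single eigenspace. The coloring is assembled from pieces supported on affine subspaces, which are separated in the Fourier domain by independent signs. This idea is in the spirit of the splitting construction of \cite{FDF:PerfCol}. Its main new ingredient is a map that stays piecewise affine after \emph{every} permutation of its values. Such a map lets us apply Hadamard gates to the list of values of a function. By a theorem of Amy, Glaudell, and Ross \cite{AGR} on quantum circuits, these gates and the signed permutations generate all dyadic orthogonal matrices.

Section~\ref{s:bg} contains the necessary condition and two facts on dyadic matrices. In Section~\ref{s:split}, we characterize the distributions of functions whose Fourier coefficients lie in a union of prescribed subspaces. Section~\ref{s:col} applies this characterization to perfect colorings.

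\section{Background}\label{s:bg}

\subsection{Spectral systems}

Vectors of length $k$ are rows, and $e_1,\ldots,e_k$ is the standard basis. A \emph{spectral system} is a list $(E_0,\ldots,E_m)$, $m\ge1$, of nonzero real $k\times k$ matrices such that
$$
E_j^2=E_j,\qquad E_iE_j=0\ \ (i\ne j),\qquad E_0+\dots+E_m=I,\qquad E_0=J_\rho,
$$
where $\rho$ is a positive vector with sum $1$. The system is \emph{symmetrizable} if all the matrices $\diag(\rho)E_j$ are symmetric, and \emph{dyadic} if all $E_j$ are dyadic. By the spectral system of a perfect coloring we mean the one in~\eqref{eq:spec}.

The following lemma is a direct consequence of standard facts, see e.g. \cite[Ch.~5]{Godsil}.

\begin{lemma}\label{l:nec}
If $q$ is a power of $2$, then the spectral system of every perfect coloring of $H(n,q)$ is symmetrizable and dyadic.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of the graph, and let $C$ be the vertex--color incidence matrix. Then $AC=CS$, so every eigenvalue of $S$ is an eigenvalue of $A$. Let $p$ be a polynomial equal to $1$ at $\theta_j$ and to $0$ at the other eigenvalues of $A$. Then $E_j=p(S)$ and $CE_j=p(A)C$. The matrix $p(A)$ is the projection onto an eigenspace of $A$. This eigenspace is spanned by $\pm1$-valued characters of $\Z_2^{n\log_2q}$, so $q^np(A)$ is an integer matrix. Every row of $E_j$ is a row of $CE_j$, and hence $E_j$ is dyadic. Finally, $\diag(\rho)S$ is symmetric by counting edges, and so is $\diag(\rho)p(S)$.
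\end{proof}

\subsection{Dyadic orthogonal matrices}

Put $W=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. A \emph{Hadamard gate} is a matrix that acts as $\frac12W\otimes W$ on some four coordinates and fixes the other coordinates. It is an involution. We include the short proof of the next lemma for completeness.

\begin{lemma}[Amy, Glaudell, and Ross \cite{AGR}]\label{l:gen}
Every dyadic orthogonal matrix is a product of signed permutation matrices and Hadamard gates.
\end{lemma}
\begin{proof}
Write the first column as $v/2^h$, where $v$ is an integer vector and $h\ge0$ is minimal. Suppose that $h\ge1$. Since $\sum v_i^2=4^h$, the number of odd entries of $v$ is divisible by $4$. Change signs to make these entries congruent to $1$ modulo $4$, divide them into quadruples, and apply a Hadamard gate to each quadruple. The row sums of $W\otimes W$ are $4$ and $0$, so all entries of $v$ become even, and $h$ decreases. When $h=0$, a signed permutation turns the column into the first unit vector. By orthogonality, the first row is then the first unit vector too, and we continue with the remaining rows and columns.
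\end{proof}

The second lemma is a stable form of Witt's extension theorem over $\D$.

\begin{lemma}\label{l:witt}
Let $A$ and $B$ be rational matrices with $k$ columns such that $A\T A=B\T B$ and the rows of $A$ and of $B$ generate the same $\D$-module. After appending zero rows so that both matrices have the same sufficiently large number of rows, we have $B=UA$ for a dyadic orthogonal matrix~$U$.
\end{lemma}
\begin{proof}
The common module is free, and we may assume that it is nonzero. Express the rows of $A$ and $B$ in a basis of it. This reduces the claim to the case where $A$ and $B$ are dyadic and have dyadic left inverses $A'$ and $B'$. Put $G=A\T A=B\T B$, and consider the linear system
\begin{equation}\label{eq:T}
TA=B,\qquad B\T T=A\T
\end{equation}
in an unknown matrix $T$. It has the dyadic solution $BA'+(B')\T(A\T-GA')$. Its coefficients are rational, so its dyadic solutions are dense among the real ones.

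For a solution $T$, the symmetric matrix $P=I-T\T T$ satisfies $PA=0$. For the particular solution $T_0=BG^{-1}A\T$, the matrix $P$ is the orthogonal projection whose kernel is the column space of $A$. In that case $P+(A')\T A'$ is positive definite. We fix a dyadic solution $T$ so close to $T_0$ that $P+(A')\T A'$ is still positive definite.

Every positive definite dyadic matrix $M$ has the form $R\T R$ with $R$ a rectangular dyadic matrix. Indeed, take $\delta>0$ with $M-\delta I$ positive definite, and take a dyadic $R_0$ close to $(M-\delta I)^{1/2}$. Then $M-R_0\T R_0$ is close to $\delta I$, and so is diagonally dominant. Its quadratic form is therefore a combination of the squares $z_i^2$ and $(z_i\pm z_j)^2$ with nonnegative dyadic coefficients. Each such coefficient $a/4^b$ is a sum of $a$ squares of $2^{-b}$.

Write $P+(A')\T A'=R\T R$ in this way, and put $\Pi=I-AA'$. We have $\Pi A=0$, $A'\Pi=0$, and $P\Pi=P$, whence $(R\Pi)\T(R\Pi)=P$. So the dyadic matrix $Z=\left(\begin{smallmatrix}T\\R\Pi\end{smallmatrix}\right)$ satisfies $Z\T Z=I$ and $ZA=\left(\begin{smallmatrix}B\\0\end{smallmatrix}\right)$. The matrix
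$$
\begin{pmatrix}0&Z\T\\ Z&I-ZZ\T\end{pmatrix}
$$
is dyadic and orthogonal, and it maps $\left(\begin{smallmatrix}A\\0\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}0\\ZA\end{smallmatrix}\right)$. It remains to permute the rows. Further zero rows are accommodated by adding an identity block.
\end{proof}

\section{Split functions}\label{s:split}

In this section, $V=V_1\oplus\dots\oplus V_m$ is a fixed decomposition of a subspace of $\mathbb Q^k$, and $v\mapsto vE_j$ is the corresponding projection of $V$ onto $V_j$. For $u\in\Z_2^r$, put $\chi_u(x)=(-1)^{u_1x_1+\dots+u_rx_r}$. Every function $F\colon\Z_2^r\to V$ has the Fourier expansion
$$
F=\sum_u\widehat F(u)\chi_u,\qquad \widehat F(u)=2^{-r}\sum_xF(x)\chi_u(x).
$$
We say that $F$ is \emph{split} if every $\widehat F(u)$ belongs to $V_1\cup\dots\cup V_m$. Adding nonessential arguments preserves this property.

All random vectors below take finitely many values in $V$, and all their joint probabilities are dyadic. The letters $\eps$, $\eps'$ denote uniform random signs, independent of everything else. A random vector is \emph{representable} if it is distributed as $F(x)$, where $F$ is a split function on some $\Z_2^r$ and $x$ is uniform. Our aim is to describe the representable vectors with zero mean.

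\subsection{Piecewise affine maps}

Call a map $Y\colon\Z_2^r\to\Z_2^s$ \emph{flat} if $\Z_2^r$ can be partitioned into $s$-dimensional affine subspaces on each of which $Y$ is an affine bijection.

\begin{proposition}\label{p:flat}
For every $s\ge2$ there are $r$ and a map $Y\colon\Z_2^r\to\Z_2^s$ such that $\pi\circ Y$ is flat for every permutation $\pi$ of $\Z_2^s$.
\end{proposition}
\begin{proof}
We first work in $\Omega=\Z_2^{s+1}$. Let $\mathcal T$ be the group of translations of $\Omega$, and let $\mathcal A$ be the affine group. Call a set $\Sigma$ of permutations of $\Omega$ \emph{good} if there is a single map $Y$ into $\Omega$ such that $\pi Y$ is flat for all $\pi\in\Sigma$. Subsets of good sets are good, and $\mathcal A$ is good (take the identity map). We need three more properties. In (b) and (c), $g$ is any permutation and $\Lambda=g\mathcal Tg^{-1}$.
\begin{itemize}
\item[(a)] \emph{If $\Sigma$ is good, then $\Sigma h$ is good for every permutation $h$.} Indeed, we can replace $Y$ by $h^{-1}Y$.
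\item[(b)] \emph{If $\Sigma_1$, $\Sigma_2$ are good and $\Sigma_i\Lambda=\Sigma_i$, $i=1,2$, then $\Sigma_1\cup\Sigma_2$ is good.} Let $Y_1$, $Y_2$ be the corresponding maps, and put
$$
Y(y_1,y_2)=g\bigl(g^{-1}Y_1(y_1)+g^{-1}Y_2(y_2)\bigr).
$$
For each fixed $y_2$, we have $Y(\cdot,y_2)=\lambda Y_1$ for some $\lambda\in\Lambda$. If $\pi\in\Sigma_1$, then $\pi\lambda\in\Sigma_1$, so $\pi Y(\cdot,y_2)$ is flat. Hence $\pi Y$ is flat. For $\pi\in\Sigma_2$, we fix $y_1$ instead.
\item[(c)] \emph{If $\Lambda$ is good, then $g\mathcal Ag^{-1}$ is good.} The subgroup $\Lambda$ is normal in $g\mathcal Ag^{-1}$. Each of its cosets $\Lambda h=h\Lambda$ is good by (a), and their union is good by (b).
\end{itemize}

For a set $I$ of coordinates and a coordinate $t\notin I$, let $c(I,t)$ be the involution of $\Omega$ that adds $\prod_{i\in I}y_i$ to $y_t$. Let $\Gamma$ be the group generated by $\mathcal A$ and the Toffoli gate $c(\{1,2\},3)$. Conjugating the translation by $a$ with this gate gives the map that translates by $a$ and adds $a_2y_1+a_1y_2+a_1a_2$ to the third coordinate. This map is affine. Thus $h\mathcal Th^{-1}\subseteq\mathcal A$ for every generator $h$ of $\Gamma$.

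Consequently, if $g\mathcal Tg^{-1}$ is good, then $(gh)\mathcal T(gh)^{-1}\subseteq g\mathcal Ag^{-1}$ is good by (c). By induction, $g\mathcal Tg^{-1}$ is good for all $g\in\Gamma$. By (a), so is $g\mathcal T=(g\mathcal Tg^{-1})g$. By (b), applied with $\Lambda=\mathcal T$, the whole group $\Gamma$ is good.

Next, $\Gamma$ contains $c(I,t)$ whenever $|I|\le s-1$. This is clear for $|I|\le2$. For larger $I$, choose $i\in I$ and a coordinate $z\notin I\cup\{t\}$, and use induction with the well-known identity \cite{Barenco}
$$
c(I,t)=\bigl(c(\{i,z\},t)\,c(I\setminus\{i\},z)\bigr)^2 .
$$
The element $c(\{1,\ldots,s-1\},s)$ has the form $\pi\times\mathrm{id}$, where $\pi$ is a transposition of $\Z_2^s$. The affine group of $\Z_2^s$ is $2$-transitive. Therefore $\Gamma$ contains $\pi\times\mathrm{id}$ for all transpositions, and hence for all permutations $\pi$ of $\Z_2^s$.

Finally, let $Y'$ be a map witnessing that $\Gamma$ is good, and let $Y$ consist of its first $s$ coordinates. Take a partition for the flat map $(\pi\times\mathrm{id})Y'$, and cut each subspace in two according to the last coordinate of $Y'$. This shows that $\pi Y$ is flat.
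\end{proof}

\subsection{Operations on representable vectors}

In the next proposition, $M$ and $X$ may depend on each other in an arbitrary way.

\begin{proposition}\label{p:add}
If $M$ and $\eps X$ are representable, then $M+\eps X$ is representable.
\end{proposition}
\begin{proof}
For sufficiently large $s$, there are split functions $F_0$ and $F_1$ on $\Z_2^s$ that represent $M$ and $\eps X$. Increasing $s$ if necessary, we can also find a function $X_0$ on $\Z_2^s$ such that $(F_0,X_0)$ is distributed as $(M,X)$. For every $v\in V$, the functions $X_0$ and $F_1$ take a value from $\{v,-v\}$ equally often. So there is a permutation $\pi$ of $\Z_2^s$ with
\begin{equation}\label{eq:pm}
F_1(\pi(z))=\pm X_0(z)\qquad\text{for all }z.
\end{equation}

Take $Y\colon\Z_2^r\to\Z_2^s$ from Proposition~\ref{p:flat}, and define a map $Z$ on $G=\Z_2^s\times\Z_2^r$ by
$$
Z(z,y)=z+Y(y).
$$
Its value at a uniform point is uniform. Since
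$$
F_0(Z(z,y))=\sum_u\widehat{F_0}(u)\,\chi_u(z)\,\chi_u(Y(y)),
$$
the Fourier coefficient of $F_0\circ Z$ at $(u,w)$ is a scalar multiple of $\widehat{F_0}(u)$. Hence $F_0\circ Z$ is split.

For each fixed $z$, the map $y\mapsto\pi(z+Y(y))$ is flat. So $G$ is partitioned into affine subspaces $P_1,\ldots,P_t$ on each of which $\pi Z$ is an affine bijection onto $\Z_2^s$. Let $\Phi_i$ be equal to $F_1\circ\pi\circ Z$ on $P_i$ and to $0$ elsewhere. The restriction to $P_i$ of any character of $G$ has the form $\pm\chi_u\circ\pi\circ Z$ for some $u$. Thus every Fourier coefficient of $\Phi_i$ is a scalar multiple of a Fourier coefficient of $F_1$, and $\Phi_i$ is split.

Now define a function on $G\times\Z_2^t$ by
$$
F(x,\omega)=F_0(Z(x))+\sum_{i=1}^t(-1)^{\omega_i}\Phi_i(x).
$$
The $t+1$ summands involve different characters of $\omega$. So their Fourier supports are disjoint, and $F$ is split. Fix $x\in P_i$. By~\eqref{eq:pm}, $F(x,\omega)$ equals $F_0(Z(x))\pm X_0(Z(x))$, and the sign is uniform when $\omega$ is uniform. Hence $F$ represents $M+\eps X$.
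\end{proof}

Consider a matrix $A$ with rows $a_1,\ldots,a_N\in V$, where $N\ge4$ is a power of~$2$. We call $A$ \emph{representable} if the random vector $\eps a_i$, with $i$ uniform, is representable.

\begin{proposition}\label{p:orth}
{\rm(a)} If every row of $A$ lies in $V_1\cup\dots\cup V_m$, then $A$ is representable.

{\rm(b)} If $A$ is representable and $U$ is a dyadic orthogonal matrix, then $UA$ is representable.
\end{proposition}
\begin{proof}
(a) Identify the row indices with the elements of $\Z_2^{\log_2N}$, and put $F(i,\omega)=(-1)^{\omega_i}a_i$ for $\omega\in\Z_2^N$. Every Fourier coefficient of $F$ is $0$ or $\pm a_i/N$ for some $i$.

(b) Representability is not affected by signed permutations of the rows or by a nonzero scalar factor. Divide the rows into pairs, and replace each pair $a$, $a'$ by $a+a'$, $a-a'$. We claim that the new matrix is representable. Let $i$ be uniform, and let $i'$ be the index paired with $i$. Proposition~\ref{p:add} applies to $M=\eps'a_i$ and $X=a_{i'}$. It shows that $\eps'a_i+\eps a_{i'}$ is representable, and this vector is distributed as a uniform row of the new matrix with a random sign.

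Perform this operation twice. The first time, use the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\},\ldots$. The second time, use $\{1,3\}$, $\{2,4\}$, and the same pairs as before on the remaining rows. The first four rows are multiplied by $W\otimes W$, and each remaining pair by $W^2=2I$. Up to the factor $2$, this is a Hadamard gate. Lemma~\ref{l:gen} completes the proof.
\end{proof}

\subsection{Characterization}

Call a random vector $X$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\mathbf E\bigl[(XE_i)\T(XE_j)\bigr]=0$ for all $i\ne j$, and
\item[(A2)] the $\D$-module generated by the values of $X$ is invariant under $E_1,\ldots,E_m$.
\end{itemize}
We will use two facts about any function $F\colon\Z_2^r\to V$. By Parseval's identity, $\mathbf E[F\T F]=\sum_u\widehat F(u)\T\widehat F(u)$. Also, the values of $F$ and its Fourier coefficients generate the same $\D$-module, because the Fourier transform is invertible over~$\D$.

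\begin{proposition}\label{p:sym}
If $X$ is admissible, then $\eps X$ is representable.
\end{proposition}
\begin{proof}
Let $X$ be distributed as a uniform row of a matrix $A$ with $N$ rows, where $N\ge4$ is a power of $2$. Let $B$ be the matrix obtained by writing $AE_1,\ldots,AE_m$ one under another. We have $A=\sum_jAE_j$. So (A1) gives $A\T A=B\T B$, and (A2) shows that the rows of $A$ and of $B$ generate the same module.

Append zero rows to $A$ and $B$ to obtain matrices $\tilde A$ and $\tilde B$ with $4^hN$ rows, where $h$ is large. The matrix $\tilde B$ is representable by Proposition~\ref{p:orth}(a). Then $\tilde A$ is representable by Lemma~\ref{l:witt} and Proposition~\ref{p:orth}(b). The dyadic orthogonal matrix $2^{-h}W^{\otimes2h}\otimes I_N$ maps $\tilde A$ to the matrix made of $4^h$ copies of $2^{-h}A$. Hence the latter matrix is representable, and so is $A$.
\end{proof}

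It remains to remove the random sign.

\begin{theorem}\label{th:split}
A random vector with zero mean is representable if and only if it is admissible.
\end{theorem}
\begin{proof}
The two facts above show that every representable vector is admissible.

Conversely, write an admissible vector with zero mean as $y(a)$, where $y\colon\Z_2^s\to V$, $s\ge1$, and $a$ is uniform. Then $\widehat y(0)=0$. For a subspace $L$ of $\Z_2^s$, let $y_L(a)$ be the mean of $y$ over $a+L$, so that
$$
y_L=\sum_{w\in L^\perp}\widehat y(w)\chi_w .
$$
Fix a large power of two $N$. A \emph{configuration} is a list $(L_1,\ldots,L_N)$ of subspaces. Its \emph{vector} is $y_{L_i}(a)$, where $i$ and $a$ are uniform and independent. If all $L_i$ are equal to $\Z_2^s$, then this vector is zero, and so is representable. If all $L_i$ are zero, then it is the given vector.

A \emph{move} replaces some of the entries $L_i$ by subspaces $L_i'\subset L_i$ of codimension~$1$. It is \emph{balanced} if every nonzero $w$ belongs to the same number $c>0$ of the sets $(L_i')^\perp\setminus L_i^\perp$.
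\begin{itemize}
\item[] Claim (*). \emph{A balanced move preserves the representability of the vector of a configuration.}
\item[] \emph{Proof of (*).} Let $M=y_{L_i}(a)$ be the old vector, and let $M+X$ be the new one. If the $i$th entry is not changed, then $X=0$. Otherwise,
$$
X=\sum_{w\in(L_i')^\perp\setminus L_i^\perp}\widehat y(w)\chi_w(a),
$$
and translating $a$ by an element of $L_i\setminus L_i'$ preserves $M$ and changes the sign of $X$. So $M+X$ is distributed as $M+\eps X$. Since the move is balanced,
$$
\mathbf E[X\T X]=\frac cN\sum_{w\ne0}\widehat y(w)\T\widehat y(w)=\frac cN\,\mathbf E[y\T y].
$$
Moreover, the values of $X$ generate the same module as all the $\widehat y(w)$, $w\neq0$, that is, the same module as the values of $y$. Hence $X$ is admissible, and Propositions~\ref{p:sym} and~\ref{p:add} prove the claim.
\end{itemize}

It is now enough to pass from $(\Z_2^s,\ldots,\Z_2^s)$ to $(0,\ldots,0)$ by balanced moves. Let $R$ be the number of complete flags $0=L^0\subset L^1\subset\dots\subset L^s=\Z_2^s$. We use moves of two kinds.
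\begin{itemize}
\item[(i)] Fix $\ell$. For each of the $R$ flags, replace one entry equal to $L^\ell$ by $L^{\ell-1}$. This move is balanced because the general linear group is transitive on nonzero vectors.
\item[(ii)] Fix one flag. For each $\ell=1,\ldots,s$, replace one entry equal to $L^\ell$ by $L^{\ell-1}$. This move is balanced because the sets $(L^{\ell-1})^\perp\setminus(L^\ell)^\perp$ partition the nonzero vectors.
\end{itemize}
We may assume that $N\ge(s-1)R$. Select $s-1$ disjoint groups of $R$ entries, and index each group by the flags. Using moves (i), lower the $\ell$th group to dimension $\ell$, for $\ell=1,\ldots,s-1$. Now the configuration contains the members $L^1,\ldots,L^{s-1}$ of the fixed flag. So a move (ii) is possible as long as some entry equals $\Z_2^s$. Up to the order of entries, its only effect is to replace one entry $\Z_2^s$ by $0$. After $N-(s-1)R$ such moves, all entries outside the groups are zero. Finally, we lower each group to zero by moves~(i).
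\end{proof}

\section{Perfect colorings with prescribed eigenspaces}\label{s:col}

Let $(E_0,\ldots,E_m)$ be a symmetrizable dyadic spectral system with $E_0=J_\rho$. Put $V_j=\mathbb Q^kE_j$ for $j=1,\ldots,m$. Then $V=V_1\oplus\dots\oplus V_m$ is the space of rational vectors with zero sum.

\begin{proposition}\label{p:f}
There are $r\ge1$, a coloring $f\colon\Z_2^r\to\{1,\ldots,k\}$, a map $\tau$ from $\Z_2^r\setminus\{0\}$ to $\{1,\ldots,m\}$, and vectors $v_u\in V_{\tau(u)}$ such that
\begin{equation}\label{eq:f}
e_{f(x)}=\rho+\sum_{u\ne0}v_u\,\chi_u(x)\qquad\text{for all }x\in\Z_2^r .
\end{equation}
\end{proposition}
\begin{proof}
Let $X$ take the value $e_i-\rho$ with probability $\rho_i$, $i=1,\ldots,k$. These probabilities are dyadic, and $X$ has zero mean. We have
$$
\mathbf E[X\T X]=\diag(\rho)-\rho\T\rho=\diag(\rho)(I-E_0).
$$
By symmetrizability, $E_i\T\diag(\rho)=\diag(\rho)E_i$, and (A1) follows. The values of $X$ are dyadic, and their differences $e_i-e_j$ generate $V\cap\D^k$. So the module in (A2) is $V\cap\D^k$, which is invariant because the system is dyadic. By Theorem~\ref{th:split}, $X$ is represented by a split function $F$. We have $F(x)=e_{f(x)}-\rho$ for a coloring $f$, and $\widehat F(0)=0$. It remains to put $v_u=\widehat F(u)$.
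\end{proof}

For the rest of the section, we put $K=2^r$, with $r$ taken from Proposition~\ref{p:f}. This number depends only on the spectral system.

\subsection{Hypercubes}

\begin{theorem}\label{th:main}
A spectral system $(E_0,\ldots,E_m)$ is the spectral system of a perfect coloring of some hypercube if and only if it is symmetrizable and dyadic. If it is, then
$$
S=nE_0+\theta_1E_1+\dots+\theta_mE_m
$$
is the quotient matrix of a perfect coloring of $Q_n$ whenever $n>0$, the numbers $n,\theta_1,\ldots,\theta_m$ are multiples of $K$, and $|\theta_j|\le n/K$ for all $j$.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{l:nec}. The second claim implies sufficiency, because the $\theta_j$ can be chosen distinct. To prove it, we lift $f$ along a covering of a Cayley multigraph of $\Z_2^r$, as in \cite[Section~4.1]{BKMTV}. For $a\in\Z_2^r$, put
$$
\nu(a)=\frac1K\Bigl(n+\sum_{u\ne0}\theta_{\tau(u)}\chi_u(a)\Bigr).
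$$
By the hypotheses, $\nu(a)$ is a positive integer. By the orthogonality of characters,
$$
\sum_a\nu(a)=n,\qquad\sum_a\nu(a)\chi_u(a)=\theta_{\tau(u)}\quad(u\ne0).
$$
Let $a_1,\ldots,a_n$ be a list in which each $a$ occurs $\nu(a)$ times, and color $Q_n$ by
$$
g(x_1,\ldots,x_n)=f(x_1a_1+\dots+x_na_n).
$$
The linear map inside $f$ is onto, so $g$ takes all $k$ colors. Take a vertex $x$, and put $z=\sum_i x_ia_i$. By \eqref{eq:f}, the numbers of neighbors of $x$ of colors $1,\ldots,k$ form the vector
$$
\sum_a\nu(a)\,e_{f(z+a)}=n\rho+\sum_{u\ne0}\theta_{\tau(u)}v_u\,\chi_u(z).
$$
Since $\rho S=n\rho$ and $v_uS=\theta_{\tau(u)}v_u$, this vector equals $e_{f(z)}S=e_{g(x)}S$. So $g$ is perfect with quotient matrix $S$.
\end{proof}

In the next two corollaries, $S$ is an irreducible nonnegative integer matrix of order $k\ge2$ with all row sums equal to $n_0$. Let $\rho$ be its positive left eigenvector with sum $1$. We call $S$ \emph{symmetrizable} if $\diag(\rho)S$ is symmetric. In that case, $S$ has a decomposition \eqref{eq:spec} with $\theta_0=n_0$, $E_0=J_\rho$, and $|\theta_j|\le n_0$. If moreover the $E_j$ are dyadic, then the $\theta_j$ are rational eigenvalues of an integer matrix, and so are integers.

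\begin{corollary}\label{c:shift}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] For some integers $a>0$ and $t\ge0$, the matrix $aS+tJ_\rho$ is the quotient matrix of a perfect coloring of a hypercube.
\item[\rm(b)] The matrix $S$ is symmetrizable, and its spectral idempotents are dyadic.
\end{itemize}
If these conditions hold, then $a$ and $t$ can be any positive multiples of $K$ with $t\ge Kan_0$.
\end{corollary}
\begin{proof}
The matrix $aS+tJ_\rho$ is symmetrizable if and only if $S$ is. In that case, it equals $(an_0+t)E_0+\sum_{j\ge1}a\theta_jE_j$, and so has the same spectral idempotents as $S$. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{corollary}\label{c:power}
Let $S$ be primitive and symmetrizable. The spectral idempotents of $S$ are dyadic if and only if, for every sufficiently large $h$, a positive multiple of $S^h$ is the quotient matrix of a perfect coloring of a hypercube.
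\end{corollary}
\begin{proof}
For odd $h$, the matrices $S^h$ and $S$ have the same spectral idempotents, so the ``if'' part follows from Lemma~\ref{l:nec}. Conversely, primitivity gives $|\theta_j|<n_0$ for $j\ge1$. Hence $K|\theta_j|^h\le n_0^h$ for large $h$, and Theorem~\ref{th:main} applies to $KS^h$.
\end{proof}

No symmetry of $S$ is needed for these results, as the following family shows.

\begin{corollary}\label{c:srg}
Let $A$ be the adjacency matrix of a connected strongly regular graph with $k$ vertices and non-main eigenvalues $\theta_1>\theta_2$. Let $J$ be the all-one matrix. Then $aA+tJ$ is the quotient matrix of a perfect coloring of a hypercube for some positive integers $a$ and $t$ if and only if both $k$ and $\theta_1-\theta_2$ are powers of $2$.
\end{corollary}
\begin{proof}
Let $n_0$ be the valency. We have $E_0=J/k$ and
$$
(\theta_1-\theta_2)E_1=A-\theta_2I-(n_0-\theta_2)E_0 .
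$$
Suppose that $k$ and $\theta_1-\theta_2$ are powers of $2$. Then the eigenvalues are rational, and hence integers. So $E_0$, $E_1$, and $E_2=I-E_0-E_1$ are dyadic, and Corollary~\ref{c:shift} applies.

Conversely, suppose that the idempotents are dyadic. Then $k$ is a power of $2$, and the eigenvalues are integers. The entries of $E_1$ at an edge and at a non-edge differ by $1/(\theta_1-\theta_2)$, so this number is dyadic.
\end{proof}

For example, Corollary~\ref{c:srg} applies to the graph of every Latin square of order $2^b\ge4$, whether or not the square comes from a group.

\begin{remark}\label{r:need}
The term $tJ_\rho$ in Corollary~\ref{c:shift} cannot be dropped or replaced by a multiple of $I$. Consider
$$
S=\begin{pmatrix}4&2&0\\3&0&3\\0&2&4\end{pmatrix},\qquad\rho=\bigl(\tfrac38,\tfrac14,\tfrac38\bigr).
$$
Its eigenvalues are $6$, $4$, $-2$, with eigenvectors $(1,1,1)\T$, $(1,0,-1)\T$, $(1,-3,1)\T$. The idempotent of the eigenvalue $4$ is $\frac12(1,0,-1)\T(1,0,-1)$, so all three idempotents are dyadic.

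Suppose that $aS+bI$, $a>0$, is the quotient matrix of a perfect coloring of a hypercube. The last two eigenvectors give nonzero eigenfunctions $\varphi$ and $\psi$ of the hypercube. As multilinear polynomials, they are homogeneous of degrees $a$ and $4a$. But $\psi=4\varphi^2-3$ has degree at most $2a$, a contradiction.
\end{remark}

\subsection{Hamming graphs over large alphabets}

Over a large alphabet, the divisibility conditions on the length and on the degrees disappear.

\begin{theorem}\label{th:q}
Let $(E_0,\ldots,E_m)$ be a symmetrizable dyadic spectral system, and let $q$ be a multiple of $K$. Let $n$ and $d_1,\ldots,d_m$ be positive integers such that
$$
\Bigl(1-\frac1K\Bigr)\max_jd_j\le\min_jd_j\qquad\text{and}\qquad\max_jd_j\le n .
$$
Then $H(n,q)$ has a perfect coloring with quotient matrix
$$
n(q-1)I-q(d_1E_1+\dots+d_mE_m).
$$
\end{theorem}
\begin{proof}
Put $d=\max_jd_j$ and $t=\sum_{u\ne0}(d-d_{\tau(u)})$. Then $t\le(K-1)d/K<d$. Form a list $C_1,\ldots,C_n$ of subspaces of $\Z_2^r$ as follows:
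\begin{itemize}
\item for each $u\ne0$, take the hyperplane $u^\perp$ exactly $d-d_{\tau(u)}$ times;
\item take the whole space $d-t$ times;
\item take the zero subspace $n-d$ times.
\end{itemize}
A character $\chi_u$, $u\ne0$, is nonconstant on every hyperplane other than $u^\perp$. So the number of $i$ for which it is nonconstant on $C_i$ equals
$$
\bigl(t-(d-d_{\tau(u)})\bigr)+(d-t)=d_{\tau(u)} .
$$
Since $|C_i|$ divides $q$, there is a map $\varphi_i$ from the alphabet onto $C_i$ with fibers of equal size. Put $\varphi(x)=\sum_i\varphi_i(x_i)$ and $g=f\circ\varphi$. The map $\varphi$ is onto because $d-t\ge1$.

The function $\chi_u\circ\varphi$ is the product of the functions $\chi_u(\varphi_i(x_i))$. Exactly $d_{\tau(u)}$ of these factors have zero mean, and the others are constant. Hence $\chi_u\circ\varphi$ is an eigenfunction of $H(n,q)$ with eigenvalue $n(q-1)-qd_{\tau(u)}$. By \eqref{eq:f}, the sum of $e_{g(y)}$ over the neighbors $y$ of $x$ is
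$$
n(q-1)e_{g(x)}-q\sum_{u\ne0}d_{\tau(u)}v_u\,\chi_u(\varphi(x))
=e_{g(x)}\Bigl(n(q-1)I-q\sum_{j=1}^md_jE_j\Bigr),
$$
as required.
\end{proof}

Together with Lemma~\ref{l:nec}, this gives an exact statement. Fix a spectral system and arbitrary distinct integers $d_1,\ldots,d_m$. For some $t$, $n$, and $e$, there is a perfect coloring of $H(n,2^e)$ with this system in which $E_j$ corresponds to the degree $d_j+t$ if and only if the system is symmetrizable and dyadic. In that case, all large $t$ and $e$, and all $n\ge t+\max_jd_j$, will do.

\section{Conclusion}

We have determined which systems of eigenspaces occur for perfect colorings of hypercubes, with any number of colors. Apart from symmetrizability, the only restriction is the dyadic one, which for two colors is the condition of Fon-Der-Flaass. Each such system occurs with all sufficiently divisible eigenvalues in a cone of full dimension. So any further general condition on quotient matrices must involve the eigenvalues, and must hold for all sufficiently divisible eigenvalues in that cone.

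The results are asymptotic. The constant $K$ produced by the proof is very large, and we have not tried to estimate it. For two colors, the theorem of \cite{FDF:PerfCol} is sharper than ours, since it needs no scaling of the matrix. The quotient matrices in Theorem~\ref{th:main} have no zero entries, so the theorem says nothing about the existence of completely regular codes of covering radius at least~$2$.

Three questions remain open. First, can the bound on $|\theta_j|/n$ in Theorem~\ref{th:main} be made to depend only on the smallest density? Second, what are the exact congruences for the eigenvalues; equivalently, when can one take $a=1$ in Corollary~\ref{c:shift}? Third, does the analogue of Theorem~\ref{th:main}, with $\Z[1/p]$ in place of $\D$, hold for $H(n,p)$ when $p$ is an odd prime? Our proof of Proposition~\ref{p:orth}(b) uses the fact that two independent signs produce exactly the rows of a Hadamard matrix, and this fact is specific to $p=2$.

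\end{document}
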